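\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\qed}{\hfill$\Box$}
\newcommand{\X}{\mathcal{X}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SH}{\mathbb{S}^2\times\mathbb{H}^2}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Complete scalar-flat K\"ahler 4-manifolds with two arbitrary symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a complete, simply connected, scalar-flat K\"ahler 4-manifold with two linearly independent Killing fields is either toric or the Atiyah--Hitchin manifold. The fields are not assumed to commute, to be holomorphic, or to have Lagrangian orbits, and nothing is assumed at infinity. Two commuting holomorphic Killing fields with symplectic orbits occur only on flat space, and the non-abelian 2-dimensional algebra occurs only on $\SH$. We also list all such manifolds with three or more Killing fields.
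\end{abstract}

\section{Introduction}

Unless we say otherwise, $(M^4,g,J)$ is a complete, connected, simply connected K\"ahler 4-manifold with scalar curvature $s=0$. Its K\"ahler form is $\omega$, and $\kk$ is its Lie algebra of Killing fields.

Weber \cite{W1} studied the classification of these manifolds in the presence of two linearly independent Killing fields $\X_1,\X_2$ that satisfy
\begin{itemize}
\item[A)] (Holomorphy) Both fields preserve $J$.
\item[B)] (Commutativity) $[\X_1,\X_2]=0$.
\item[C)] (Isotropy) $\omega(\X_1,\X_2)=0$.
\end{itemize}
We call such fields a {\it toric pair}; their flows need not be periodic. Condition (C) is used tacitly in \cite{W1}, where it makes the moment map constant on orbits. It does not follow from (A) and (B), as the translations of one factor of $\C^2$ show.

For a toric pair the equation $s=0$ can be linearized \cite{Do}, and this produces many complete metrics \cite{AS}. Their classification was begun in \cite{W1} and continued by Sena-Dias \cite{SD}, Weber \cite{W2} and Feng \cite{Fe}. In particular \cite[\S1.2]{W2} lists the metrics whose moment image is a closed polygon with finitely many edges, other than a strip. All of these results assume (A)--(C). We show that, with one exception, the mere existence of two symmetries already provides a toric pair.

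\begin{theorem}[Two symmetries]\label{ThmMain}
Assume $\dim\kk\ge2$. Then either $M^4$ is homothetic to the Atiyah--Hitchin manifold, or $M^4$ has a toric pair for a parallel orthogonal complex structure $J'$. Unless $g$ is hyperk\"ahler, $J'=J$.
\end{theorem}

Here the Atiyah--Hitchin manifold is the simply connected double cover of the centered 2-monopole space \cite{AH}. Its Killing algebra is $\mathfrak{su}(2)$, so it is a true exception. The core of Theorem \ref{ThmMain} is a pair of rigidity theorems.

\begin{theorem}[Orbits are symplectic]\label{ThmSymp}
If $\X_1,\X_2$ satisfy (A) and (B) but not (C), then $M^4$ is flat. (Cf. \S\ref{SecSymp}.)
\end{theorem}

\begin{theorem}[Fields do not commute]\label{ThmAff}
If Killing fields satisfy $[\X_1,\X_2]=\X_2\ne0$, then $M^4$ is homothetic to $\SH$, with factors of curvature $\pm1$. (Cf. \S\ref{SecAff}.)
\end{theorem}

With one more symmetry there is a short explicit list. Let $\sigma^1,\sigma^2,\sigma^3$ be left-invariant forms on $SU(2)$ with $d\sigma^1=\sigma^2\wedge\sigma^3$ and cyclically.

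\begin{theorem}[Three symmetries]\label{ThmThree}
We have $\dim\kk\ge3$ if and only if $(M^4,g)$ is homothetic to one of the following:
\begin{itemize}
\item[i)] flat $\C^2$, or $\SH$;
\item[ii)] the Taub-NUT or the Atiyah--Hitchin manifold;
\item[iii)] for an integer $k\ge0$ and $p=(r-1)(r+k-1)$, the metric
\begin{equation}\label{EqnU2}
\frac rp\,dr^2+\frac pr(\sigma^1)^2+r\left((\sigma^2)^2+(\sigma^3)^2\right),\qquad r>1,
\end{equation}
which is the cusped metric on $\C^2\setminus\{0\}$ when $k=0$ (see \cite{FYZ}), and gives LeBrun's metric on $\mathcal O(-k)$ when $k\ge1$ \cite{L1};
\item[iv)] the metric on $\C^2$ given, with $p=z-1$ and $d\theta=dx\wedge dy$, by
\begin{equation}\label{EqnHeis}
z(dx^2+dy^2)+\frac zp\,dz^2+\frac pz\,\theta^2,\qquad z\ge1.
\end{equation}
\end{itemize}
\end{theorem}

The last metric appears in \cite[\S4.2]{HS}. It is the exceptional half-plane instanton of \cite{W3}, which is missing from the half-plane case of \cite{W1}. Away from this list, the toric structure is determined by the metric.

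\begin{corollary}\label{CorClass}
Assume $\dim\kk\ge2$ and that $M^4$ is not listed in Theorem \ref{ThmThree}. Then $\dim\kk=2$, and any two independent Killing fields form a toric pair for a parallel complex structure $J'$, which is unique up to sign. Any isometry between two such manifolds induces an affine equivalence of their moment images.
\end{corollary}

So the classifications of \cite{W1,W2}, under their hypotheses on the polygon, now apply to arbitrary pairs of Killing fields. We do not weaken those hypotheses on the polygon here. The last assertion of the corollary bears on the question in \cite{W1} about repeats in the families of metrics: a repeat can only come from an affine map of polygons.

In Theorems \ref{ThmSymp} and \ref{ThmAff} there is no moment polygon, and we work on the Riemannian quotient surface $\Sigma$. The equation $s=0$ gives $\Sigma$ an inequality like that of a stable minimal surface \cite{FS}. A method that goes back to Pogorelov, used in the form given by B\'erard and Castillon \cite{BC}, then makes $\Sigma$ a sphere or a conformal plane. The main point is that the K\"ahler angle $\alpha$ of the orbits satisfies $\triangle\log\sin\alpha=-\mathcal E$, where $\mathcal E\ge0$ differs from the Gaussian curvature by a divergence. On a plane this allows at most one complex orbit. On a sphere we use a reduction of LeBrun's Toda equation \cite{L2} and the Kazdan--Warner identity.

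{\bf Remark.} The local theory of half-conformally flat metrics with a 2-dimensional symmetry group is part of \cite{Ca}. Scalar-flat K\"ahler metrics with $SU(2)$ symmetry were studied by Pedersen--Poon \cite{PP} and Dancer \cite{Da}; see also \cite{Ok}. We need to know the complete ones without assuming that the metric is diagonal, so we include a proof in \S\ref{SubSecSU2}. None of the individual metrics in Theorem \ref{ThmThree} is new.

{\bf Remark.} Scalar-flat K\"ahler metrics are real-analytic, by elliptic regularity for the local potential. Local Killing fields on a simply connected analytic manifold extend globally \cite{No}. Hence Theorem \ref{ThmMain} applies to the universal cover of any complete scalar-flat K\"ahler 4-manifold that has two independent Killing fields on some connected open set. One Killing field is not enough; see \S\ref{SubSecExamples}.

\section{Reduction by a two-dimensional group}

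In \S\ref{SubSecFund} we form the quotient surface. Its local equations are derived in \S\ref{SubSecStruct} and \S\ref{SubSecAngle}, and completeness is exploited in \S\ref{SubSecGlobal}.

\subsection{Fundamentals}\label{SubSecFund}

We use two standard facts throughout. Complete simply connected analytic manifolds that have isometric open subsets are isometric. A scalar-flat product of two surfaces has factors of opposite constant curvature, so if $M^4$ is such a product on an open set, it is flat or homothetic to $\SH$.

\begin{lemma}\label{LemHol}
If $g$ is not hyperk\"ahler, all Killing fields preserve $J$. In any case, each solvable subalgebra of $\kk$ preserves a parallel orthogonal complex structure.
\end{lemma}
{\it Proof}. The algebra $\kk$ acts skew-symmetrically on the parallel self-dual 2-forms. This space has dimension $3$ if $g$ is hyperk\"ahler, and dimension $1$ otherwise. A solvable subalgebra of $\mathfrak{so}(3)$ has dimension at most $1$, so it annihilates a non-zero vector. \qed

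\medskip
Let $\mathfrak g\subset\kk$ have a basis with $[\X_1,\X_2]=\epsilon\X_2$, where $\epsilon\in\{0,1\}$. By completeness its simply connected group $\mathcal G$ acts on $M^4$.

\begin{lemma}\label{LemProper}
The action is free and proper in each of these cases:
\begin{itemize}
\item[i)] $\X_1,\X_2$ satisfy (A) and (B) but not (C);
\item[ii)] the adjoint map $\mathcal G\to GL(\hh)$ is proper for some subalgebra $\hh$ with $\mathfrak g\subset\hh\subset\kk$. When $\epsilon=1$ this holds for $\hh=\mathfrak g$.
\end{itemize}
\end{lemma}
{\it Proof}. For holomorphic Killing fields we have
\begin{equation}\label{EqnDz}
d\big(\omega(\X_1,\X_2)\big)=-\omega([\X_1,\X_2],\cdot).
\end{equation}
In case (i), $\omega(\X_1,\X_2)$ is therefore a non-zero constant. With $d\varphi^i=-\omega(\X_i,\cdot)$, the map $(\varphi^1,\varphi^2)$ is equivariant for a simply transitive translation action on $\R^2$. This gives properness. In case (ii) the map $\mathcal G\to\mathrm{Isom}(M^4)$ is proper, and the isometry group acts properly. Stabilizers are then compact, hence trivial. \qed

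\medskip
For the rest of this section $\mathcal G$ acts freely, properly and holomorphically. Then $\Sigma=M^4/\mathcal G$ is a complete simply connected surface, with metric $g_\Sigma$, curvature $K$, area form $dA$ and Hodge star $*$. We identify vectors with 1-forms, and $\triangle=\dv d$ is the Laplacian of $\Sigma$.

\subsection{The structure equations}\label{SubSecStruct}

The field $e_4=\X_2/|\X_2|$ is $\mathcal G$-invariant. Complete it to an invariant orthonormal frame $e_3,e_4$ along the orbits. Lift a local orthonormal frame $e_1,e_2$ from $\Sigma$, which we orient so that $e_1,\dots,e_4$ is positive. Write $e^{ij}=e^i\wedge e^j$. We have $de^1=\gamma\wedge e^2$, $de^2=-\gamma\wedge e^1$ and $d\gamma=-K\,dA$. Since $i_{\X_2}de^3=0$, we can write
\begin{equation}\label{EqnStruct}
\begin{aligned}
de^3&=P\wedge e^3+2a_3e^{12},\\
de^4&=Q\wedge e^4+S\wedge e^3+c\,e^{34}+2a_4e^{12},
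\end{aligned}
\end{equation}
with 1-forms $P,Q,S$ and functions $a_3,a_4,c$ defined on all of $\Sigma$. Put $H=P+Q$, and write $P=P_1e^1+P_2e^2$ and so on. Cartan's formula and invariance give
\begin{equation}\label{EqnLogs}
d\log|e^3(\X_1)|=P,\qquad d\log|\X_2|=Q+c\,e^3,\qquad c\,e^3(\X_1)=\epsilon .
\end{equation}
So $c\equiv0$ if $\epsilon=0$, and $c$ never vanishes if $\epsilon=1$. The $e^{12}\wedge e^3$ component of $d^2e^4=0$ is
\begin{equation}\label{EqnDS}
dS+(P-Q)\wedge S=2ca_4\,dA .
\end{equation}

The connection forms $\theta_{ij}=\langle\nabla e_i,e_j\rangle$ are determined by $de^i=\theta_{ij}\wedge e^j$. They are
\begin{equation}\label{EqnLC}
\begin{aligned}
\theta_{12}&=\gamma+a_3e^3+a_4e^4,& \theta_{34}&=-\tfrac12S+c\,e^4,\\
\theta_{13}&=P_1e^3+\tfrac12S_1e^4+a_3e^2,& \theta_{23}&=P_2e^3+\tfrac12S_2e^4-a_3e^1,\\
\theta_{14}&=Q_1e^4+\tfrac12S_1e^3+a_4e^2,& \theta_{24}&=Q_2e^4+\tfrac12S_2e^3-a_4e^1.
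\end{aligned}
\end{equation}
Put $|a|^2=a_3^2+a_4^2$. By O'Neill's formulas the horizontal plane has curvature $K-3|a|^2$ and the vertical plane has curvature $-c^2-\langle P,Q\rangle+\frac14|S|^2$. The four mixed curvatures sum to $2|a|^2-\dv H-|P|^2-|Q|^2-\frac12|S|^2$. Thus $s=0$ reads
\begin{equation}\label{EqnScalar}
K=\dv H+\tfrac34|H|^2+E,\qquad E=\tfrac14|P-Q|^2+\tfrac14|S|^2+|a|^2+c^2 .
\end{equation}

\subsection{The K\"ahler angle}\label{SubSecAngle}

The self-dual forms $\omega_1=e^{12}+e^{34}$, $\omega_2=e^{13}-e^{24}$, $\omega_3=e^{14}+e^{23}$ satisfy
$\nabla\omega_1=A_3\otimes\omega_2-A_2\otimes\omega_3$ and $\nabla\omega_2=A_1\otimes\omega_3-A_3\otimes\omega_1$, where
\begin{equation}\label{EqnA}
\begin{aligned}
A_1&=\theta_{12}+\theta_{34}=\gamma-\tfrac12S+a_3e^3+(a_4+c)e^4,\\
A_2&=\theta_{13}-\theta_{24}=a_4e^1+a_3e^2+(P_1-\tfrac12S_2)e^3+(\tfrac12S_1-Q_2)e^4,\\
A_3&=\theta_{14}+\theta_{23}=-a_3e^1+a_4e^2+(P_2+\tfrac12S_1)e^3+(Q_1+\tfrac12S_2)e^4.
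\end{aligned}
\end{equation}
Define $\alpha:\Sigma\to[0,\pi]$ by $\cos\alpha=\omega(e_3,e_4)$, and let $\Sigma_0=\{\sin\alpha\ne0\}$. Reversing $e_3$ reverses the orientation of $\Sigma$ and replaces $\alpha$ by $\pi-\alpha$. Over $\Sigma_0$ there is exactly one choice of $e_1,e_2$ for which
\[
\omega=\cos\alpha\,\omega_1+\sin\alpha\,\omega_2 ,
\]
and we make this choice. Then $\nabla\omega=0$ says that
\[
A_3=-d\alpha,\qquad A_1=\cos\alpha\,\beta,\qquad A_2=\sin\alpha\,\beta
\]
for an invariant 1-form $\beta$. Comparing with (\ref{EqnA}) we get
\begin{gather}
d\alpha=a_3e^1-a_4e^2,\qquad S=-2P_2e^1-2Q_1e^2,\qquad \gamma-\tfrac12S=*d\log\sin\alpha,\label{EqnK1}\\
\beta=\frac{*d\alpha}{\sin\alpha}+b_3e^3+b_4e^4,\qquad b_3\cos\alpha=a_3,\qquad b_4\cos\alpha=a_4+c,\label{EqnK2}
\end{gather}
and, in terms of $b=b_3e^1-b_4e^2$,
\begin{equation}\label{EqnK3}
H=\sin\alpha\,b,\qquad d\alpha=\cos\alpha\,b+c\,e^2 .
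\end{equation}

The form $\beta$ is the connection form of $\omega^\perp\subset\Lambda^+$, so $d\beta$ is the Ricci form up to sign. As $s=0$, it is anti-self-dual. The equation $d\beta(e_1,e_2)+d\beta(e_3,e_4)=0$ is $\dv(d\alpha/\sin\alpha)+2\langle d\alpha,b\rangle+cb_4=0$, or by (\ref{EqnK3})
\begin{equation}\label{EqnAngle}
\dv\left(\frac{d\alpha}{\sin\alpha}\right)=-\langle d\alpha,b\rangle-\cos\alpha\,|b|^2 .
\end{equation}
Therefore $-\triangle\log\sin\alpha=|d\alpha|^2+\cos\alpha\langle d\alpha,b\rangle+\cos^2\alpha\,|b|^2$. Expanding the right side, and differentiating the last equation of (\ref{EqnK1}), we find on $\Sigma_0$
\begin{equation}\label{EqnKey}
-\triangle\log\sin\alpha=K+\tfrac12*dS=\mathcal E,\qquad \mathcal E=3a_3^2+3\left(a_4+\tfrac c2\right)^2+\tfrac14c^2 .
\end{equation}
Where $0<\alpha<\pi/2$ we also use the increasing function of $\alpha$
\[
F=\sec\alpha+\log\tan\frac\alpha2,\qquad dF=\frac{d\alpha}{\sin\alpha\cos^2\alpha}.
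\]
Substituting $b=(d\alpha-c\,e^2)/\cos\alpha$ in (\ref{EqnAngle}) gives
\begin{equation}\label{EqnF}
\triangle F=\frac{3c\,e_2(\alpha)-c^2}{\cos^3\alpha}.
\end{equation}

Finally, $\Xi=\X_1^{1,0}\wedge\X_2^{1,0}$ is a holomorphic anticanonical section whose norm is a constant times $|\X_1\wedge\X_2|\sin\alpha$. Suppose $\sin\alpha\not\equiv0$. Each orbit with $\sin\alpha=0$ is a closed connected complex curve, hence a component of the divisor of $\Xi$. So $\Sigma\setminus\Sigma_0$ is discrete. Near each of its points $\log\sin\alpha=j\log\mathrm{dist}+O(1)$, where $j\ge1$ is the vanishing order of $\Xi$. By continuity $K+\frac12*dS=\mathcal E$ on all of $\Sigma$.

\subsection{Global behavior of the quotient}\label{SubSecGlobal}

\begin{proposition}[Finite energy]\label{PropEnergy}
If $\Sigma$ is not a sphere, it is conformal to $\C$, and $P,Q,S,a_3,a_4,c$ are in $L^2(\Sigma)$. In this case, if $Z$ is a smooth $L^2$ form with $K+\dv Z\ge0$, then $\int(K+\dv Z)\,dA\le2\pi$.
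\end{proposition}
{\it Proof}. Let $r$ be the distance from a point and $\chi=(1-r/R)_+$. On any complete non-compact oriented surface, the integrated form of Fiala's inequality \cite[\S2.2]{BC} states that
\begin{equation}\label{EqnFiala}
\int K\chi^2\le2\pi-\frac{2}{R^2}\mathrm{Area}(B_R)=2\pi-2\int|d\chi|^2 .
\end{equation}
Insert (\ref{EqnScalar}), integrate by parts, and use $2\chi|d\chi||H|\le\frac32|d\chi|^2+\frac23\chi^2|H|^2$. This gives
\[
\frac12\int|d\chi|^2+\int\chi^2\left(\tfrac1{12}|H|^2+E\right)\le2\pi .
\]
The $L^2$ bounds follow. Area grows at most quadratically, so $\Sigma$ is parabolic \cite{CY} and hence conformal to $\C$. As $R\to\infty$, the form $\chi\,d\chi$ is bounded in $L^2$ and tends to zero uniformly, so it tends to zero weakly in $L^2$. Thus $\int\chi^2\dv Z\to0$, and (\ref{EqnFiala}) gives the last claim. \qed

\medskip
Let $w$ be a coordinate on $\Sigma\cong\C$. The $L^2$ norm of a 1-form is conformally invariant, so Cauchy--Schwarz gives:
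\begin{itemize}
\item[($\star$)] If a 1-form $\eta$ is $L^2$ near infinity, then $\liminf_{R\to\infty}\int_{|w|=R}|\eta|=0$.
\end{itemize}
For a smooth $k\ge0$ with $\int k\,dA\le2\pi$, put
\[
U_k(w)=\frac1{2\pi}\int\log\frac{|w-\zeta|}{1+|\zeta|}\,k(\zeta)\,dA(\zeta).
\]
Then $\triangle U_k=k$ and $U_k\le\log(1+|w|)$.

\begin{corollary}[At most one complex orbit]\label{CorPoly}
If $\Sigma\cong\C$ and $\sin\alpha\not\equiv0$, there is a non-zero polynomial $\Pi(w)$ of degree at most $1$, with the same zeros and multiplicities as $\Xi$, such that
\[
\sin\alpha\ge\frac{|\Pi(w)|}{1+|w|}.
\]
\end{corollary}
{\it Proof}. By (\ref{EqnKey}) and Proposition \ref{PropEnergy}, $\int\mathcal E\,dA\le2\pi$. The function $\log\sin\alpha+U_{\mathcal E}$ is harmonic apart from logarithmic poles of positive integer weight. So it equals $\log|\Pi|$ for an entire function $\Pi$. Both claims follow from $|\Pi|=e^{U_{\mathcal E}}\sin\alpha\le(1+|w|)\sin\alpha$. \qed

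\begin{lemma}[Constant angle]\label{LemConst}
Suppose that $\sin\alpha\equiv0$, or that $\alpha$ is constant and $H=0$. Then $M^4$ is flat if $\epsilon=0$, and homothetic to $\SH$ if $\epsilon=1$.
\end{lemma}
{\it Proof}. We have $a_3=a_4=0$, $Q=-P$ and $S=2*P$. This follows from $A_2=A_3=0$ when $\sin\alpha\equiv0$, and from (\ref{EqnK1}) otherwise. The form $P$ is closed, so $P=d\log\lambda$ on $\Sigma$, and (\ref{EqnDS}) becomes $\triangle\lambda^2=0$. Positive harmonic functions on $\mathbb S^2$ or $\C$ are constant, so $P=Q=S=0$. By (\ref{EqnLC}) the vertical distribution is parallel. Its leaves have curvature $-c^2$. \qed

\section{The case that the orbits are symplectic}\label{SecSymp}

{\it Proof of Theorem \ref{ThmSymp}}. Normalize $\omega(\X_1,\X_2)=1$ and choose $e_3$ so that $\alpha<\pi/2$. Then $x=|\X_1\wedge\X_2|=\sec\alpha$. Since $c=0$, equation (\ref{EqnK3}) gives $b=d\alpha/\cos\alpha$ and $H=d\log x$ on $\Sigma_0$. By Lemma \ref{LemConst} we may assume $\alpha$ is not constant.

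\underline{\it The angle is radial}. By (\ref{EqnF}), $F$ is harmonic on $\Sigma_0$, and it tends to $-\infty$ at the other points. The maximum principle excludes the sphere, so $\Sigma\cong\C$. The difference $F-\log\sin\alpha=\sec\alpha-\log(1+\cos\alpha)$ is positive and locally bounded. By Corollary \ref{CorPoly}, $F-\log|\Pi|$ is an entire harmonic function bounded below by $-\log(1+|w|)$. It is therefore constant. So $\Pi$ has degree $1$, and we can choose $w=e^{t+i\vartheta}$ with $F=t$. It follows that $x=t+o(1)$ as $t\to\infty$, and
\begin{equation}\label{EqnB}
|b|^2dA=\sin^2\alpha\cos^2\alpha\;dt\,d\vartheta\le x^{-2}dt\,d\vartheta .
\end{equation}

\underline{\it We have $|dt|\le Cx$ for $t\ge1$}. The metric $x^2g_\Sigma=e^{2v}|dw|^2$ is complete because $x\ge1$. Its curvature form is $k\,dA$, where $k=K-\dv H\ge0$, and $\int k\,dA\le2\pi$ by Proposition \ref{PropEnergy}. In this metric apply the Cheng--Yau gradient estimate \cite{CY} to the positive harmonic function $t$ on $\{|w|>1\}$. We get $e^{-v}/|w|\le Ct$ for $t\ge1$, so $v\ge-2\log(2+|w|)-C$.

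The function $U_k$ is subharmonic and at most $\log(1+|w|)$, so the mean of $|U_k|$ over $\{|w|=R\}$ is $O(\log R)$. The negative part of the harmonic function $v+U_k$ thus has mean $O(\log R)$, and $v+U_k$ is constant. Hence $e^{-v}\le C(1+|w|)$, and $|dt|=xe^{-v}/|w|\le Cx$.

Let $f$ equal $1$ for $t\le1$, equal $1-\log t/\log T$ for $1\le t\le T$, and vanish for $t\ge T$. By (\ref{EqnB}) and the bound just proved,
\begin{equation}\label{EqnCutoff}
\int x\left(1+|b|^2\right)|df|^2dA\le C\int_1^Tt\,f'(t)^2dt=\frac{C}{\log T}\longrightarrow0 .
\end{equation}

\underline{\it The metric is Ricci-flat}. We have $d\beta(e_3,e_4)=cb_4=0$. Anti-self-duality then gives $d\beta=\mu\wedge e^3+*\mu\wedge e^4$, where $\mu$ is smooth on $\Sigma$ because the Ricci form is smooth. The functions $u_i=\beta(\X_i)$ are invariant, and by (\ref{EqnK2}) they are smooth on $\Sigma$. They satisfy $du_i=e^3(\X_i)\,\mu+e^4(\X_i)*\mu$. Hence
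\[
\Theta=u_1du_2-u_2du_1=x\,(b_3*\mu-b_4\,\mu),\qquad d\Theta=2x|\mu|^2dA .
\]
Integrating $f^2d\Theta$ by parts and using Cauchy--Schwarz, we get $\int f^2x|\mu|^2\le\int x|b|^2|df|^2$. So $\mu=0$ by (\ref{EqnCutoff}).

\underline{\it There is a parallel field}. The $u_i$ are now constant. Re-choose the basis $\X_1,\X_2$ so that $u_2=0$; this does not affect $x$, $t$ or $f$. Then $b_4=0$, so $a_4=0$ and $P_2=-Q_2$. By (\ref{EqnK1}), $S=-2*Q$. Equation (\ref{EqnDS}) becomes $\dv Q+\langle H-2Q,Q\rangle=0$, that is,
\[
\dv(xQ)=2x|Q|^2 .
\]
Thus $\int f^2x|Q|^2\le\int x|df|^2\to0$, and $Q=S=0$. By (\ref{EqnLC}), $e_4$ is parallel, and then so is $Je_4$. Therefore $M^4$ is the product of $\C$ with a surface, and it is flat. \qed

\section{The case that the fields do not commute}\label{SecAff}

Here we prove Theorem \ref{ThmAff}. By Lemmas \ref{LemHol}, \ref{LemProper} and \ref{LemConst}, we may assume that $\mathcal G$ acts holomorphically, freely and properly, and that $\sin\alpha\not\equiv0$. We first exclude the plane and then treat the sphere.

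\subsection{The quotient is compact}

\begin{lemma}\label{LemEta}
The complex 1-form
\[
\eta=c\cot\alpha\,e^2-Q-\frac{ic}{\sin\alpha}\,e^1
\]
is closed on $\Sigma_0$. Its period around a simple zero of $\Xi$ is not zero.
\end{lemma}
{\it Proof}. Over $\Sigma_0$, let $\eta_1$ be the $(1,0)$-form with $\eta_1(\X_1)=1$ and $\eta_1(\X_2)=0$. It is a multiple of $e^1+i(\cos\alpha\,e^2+\sin\alpha\,e^3)$, so (\ref{EqnLogs}) gives $\eta_1=\eta+d\log|\X_2|$. Near any point of $M^4$ take holomorphic coordinates $(\zeta,v)$ with $\X_2^{1,0}=\partial_v$. The bracket relation shows that $\X_1\zeta$ is a function $k(\zeta)$. Then $\Xi=k\,\partial_\zeta\wedge\partial_v$ and $\eta_1=d\zeta/k(\zeta)$. Both claims follow. \qed

\begin{proposition}
The surface $\Sigma$ is a sphere.
\end{proposition}
{\it Proof}. Otherwise $\Sigma\cong\C$ and Corollary \ref{CorPoly} applies. If $\Pi$ has degree $1$, then $\sin\alpha$ has a positive lower bound near infinity, so $\eta$ is $L^2$ there. By ($\star$) its period vanishes, contrary to Lemma \ref{LemEta}.

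So $\Pi$ is constant, $\Sigma_0=\Sigma$, and $\sin\alpha\ge\delta/(1+|w|)$ for some $\delta>0$. Since $\log\sin\alpha$ is superharmonic, every component of $\{\alpha<\pi/4\}$ or of $\{\alpha>3\pi/4\}$ is unbounded. If both sets were non-empty, every large circle would meet both. This contradicts ($\star$), because $d\alpha\in L^2$. After reversing $e_3$ and conjugating $w$ if necessary, we have $\alpha\le3\pi/4$.

Write $\eta=d\xi_2-i\,d\xi_1$ with $\xi_1,\xi_2$ real, and put $\xi=\xi_1+i\xi_2$. Then
\[
d\xi_2-*d\xi_1=-c\tan\tfrac\alpha2\;e^2-Q\in L^2,\qquad \frac{d\xi}{1+|w|}\in L^2 .
\]
The first statement says that $\xi_{\bar w}\in L^2(\C)$. Its Beurling transform $\mathcal B\xi_{\bar w}$ is in $L^2$, and $\xi_w-\mathcal B\xi_{\bar w}$ is entire. By the second statement, this entire function is square-integrable with weight $(1+|w|)^{-2}$, so it is zero. Thus $d\xi_1\in L^2$.

But $d\xi_1=c\,e^1/\sin\alpha$ never vanishes. The oscillation of $\xi_1$ on a circle therefore equals its oscillation on the enclosed disk, which is positive and non-decreasing in the radius. This contradicts ($\star$). \qed

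\subsection{Rigidity over the sphere}

{\it Proof of Theorem \ref{ThmAff}}. We now know that $\Sigma$ is a sphere.

\underline{\it No orbit is Lagrangian}. Put $z=\omega(\X_1,\X_2)$. By (\ref{EqnDz}), $dz=-\omega(\X_2,\cdot)$. If $\{z=0\}$ is non-empty, it is thus a smooth invariant hypersurface with compact quotient. A potential $\varphi^1$ of $\X_1$ has $\X_1\varphi^1=0$ and $\X_2\varphi^1=-z$. So its restriction to $\{z=0\}$ is invariant and has a maximum. At that point $d\varphi^1$ is proportional to $dz$, so $\X_1$ is proportional to $\X_2$. This is impossible for a free action.

We may therefore assume $\alpha<\pi/2$. Put $\psi=z/|\X_2|=\cos\alpha/c$. Since $Je_4=\sin\alpha\,e_2-\cos\alpha\,e_3$, we have $d\log|z|=c\,e^3-c\tan\alpha\,e^2$. By (\ref{EqnLogs}),
\begin{equation}\label{EqnPsi}
Q=-d\log|\psi|-c\tan\alpha\,e^2,\qquad P=d\log|\psi|+\tan\alpha\,d\alpha .
\end{equation}

\underline{\it The Toda equation}. By Lemma \ref{LemEta} and (\ref{EqnPsi}), $\Sigma_0$ has local coordinates with
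\[
dy_1=\frac{c\,e^1}{\sin\alpha},\qquad dy_2=-\frac{c\,e^2}{\sin\alpha\cos\alpha},\qquad g_\Sigma=\frac{\sin^2\alpha}{c^2}\left(dy_1^2+\cos^2\alpha\,dy_2^2\right).
\]
Put $e^u=\tan^2\alpha$. Then $2\cos\alpha\,\partial_1F=\partial_1u$ and $2\sec\alpha\,\partial_2F=\partial_2(u+e^u)$, so (\ref{EqnF}) becomes
\begin{equation}\label{EqnToda}
\partial_1^2u+\partial_2^2u+(\partial_2+1)(\partial_2+2)e^u=0 .
\end{equation}
The field $\sin\alpha\,e_2$ is the horizontal part of $Je_4$, so it is smooth on $\Sigma$. Hence the metric and the vector field
\[
h=e^u(dy_1^2+dy_2^2)=\psi^{-2}\left(g_\Sigma+\tan^2\alpha\;e^2\otimes e^2\right),\qquad Y=\partial_2=-\psi\sin\alpha\,e_2
\]
extend smoothly over $\Sigma$, and $Y$ is conformal for $h$. Let $D=\dv_hY=\partial_2u$. Then (\ref{EqnToda}) says
\begin{equation}\label{EqnKh}
2K_h=YD+D^2+3D+2 .
\end{equation}

\underline{\it We have $D\ge-2$}. Put $q=D+2$. Differentiating (\ref{EqnToda}) in $y_2$ gives
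\[
(\triangle_hq)\,dA_h+\mathcal L_Y(\mathcal L_Y+1)(q\,dA_h)=0 ,
\]
which holds on all of $\Sigma$ by continuity. So $q$ is orthogonal to the image of the elliptic operator $L=\triangle_h+YY-Y$. Also $\int q\,dA_h=2\,\mathrm{Area}(h)>0$.

We now use an argument familiar from Gauduchon's theorem \cite{Ga}. The operator $L$ has index zero, and its kernel is the constants by the strong maximum principle. So its image is exactly $q^\perp$. If $q$ changed sign, $q^\perp$ would contain a positive function $L\phi$. This is impossible at a maximum of $\phi$. Therefore $q\ge0$.

\underline{\it We have $D=0$}. The Kazdan--Warner identity \cite{BE} states that $\int Y(K_h)\,dA_h=0$ for every conformal field $Y$ on a closed surface. Equivalently, $\int K_hD\,dA_h=0$. Multiply (\ref{EqnKh}) by $D$ and use $\int D\,YD\,dA_h=-\frac12\int D^3dA_h$. We obtain
\[
0=\int D^2\left(3+\tfrac12D\right)dA_h\ge2\int D^2\,dA_h .
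\]

\underline{\it The metric splits}. From $D=0$ we get $e_2(\alpha)=0$, that is, $a_4=0$. Then (\ref{EqnK1}) and (\ref{EqnPsi}) give $S=2*d\log|\psi|$, and (\ref{EqnDS}) becomes
\[
\triangle\log|\psi|+\langle P-Q,\,d\log|\psi|\rangle=0
\]
on $\Sigma$. So $\psi$ is constant, $S=0$ and $Q=-c\tan\alpha\,e^2$. Now (\ref{EqnLC}) gives $\nabla e_4=\psi^{-1}e^4\otimes Je_4$. The plane field spanned by $e_4$ and $Je_4$ is parallel, and $M^4$ is a product of surfaces. It is not $\C^2$, since it is homotopy equivalent to $\Sigma$. \qed

\section{Larger groups and the general case}

\subsection{The algebra contains $\mathfrak{su}(2)$}\label{SubSecSU2}

\begin{proposition}\label{PropSU2}
If $\mathfrak{su}(2)\subset\kk$, then $M^4$ is listed in (i)--(iii) of Theorem \ref{ThmThree}.
\end{proposition}
{\it Proof}. The principal orbits of $SU(2)$ have dimension $2$ or $3$. In the first case the metric is locally a warped product with round $\mathbb S^2$ fibers. A reflection of $\mathbb S^2$ takes $\omega$ to a parallel anti-self-dual form. So $g$ is locally a product of surfaces, and we are in case (i).

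Assume the principal orbits have dimension $3$. If the action does not preserve $J$, then $g$ is hyperk\"ahler and the action rotates its complex structures. By Atiyah and Hitchin \cite[Chapters 8--9]{AH}, a complete simply connected hyperk\"ahler 4-manifold with such an action is flat, Taub-NUT, or Atiyah--Hitchin. So we assume the action is holomorphic.

\underline{\it The equations}. Take a geodesic normal to a principal orbit, and a maximal interval $(t_0,t_1)$ on which the orbits have dimension $3$. On $(t_0,t_1)\times SU(2)$ the metric pulls back to $dt^2+G_{ij}\sigma^i\sigma^j$. Direct $t$ so that $dt\wedge\sigma^1\wedge\sigma^2\wedge\sigma^3$ is positive, and put $V=\sqrt{\det G}$. The matrix $G$ is the Gram matrix of three Killing fields. So if $t_0$ is finite, then $G$ is bounded and $V\le C(t-t_0)$ near $t_0$.

The invariant self-dual forms are
\[
[v]=V^{-1}dt\wedge(Gv)\cdot\sigma+v\cdot d\sigma,\qquad v(t)\in\R^3,
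\]
and $|[v]|^2=2V^{-2}\,v\cdot Gv$. Write $\omega=[m]$, and complete $m$ to a positive basis $m,n_1,n_2$ that is orthonormal for $V^{-2}G$. With $n=n_1+in_2$ we have
\begin{gather*}
V^2=m\cdot(n_1\times n_2),\qquad Gm=n_1\times n_2,\qquad Gn=i\,m\times n,\\
B:=V^2G^{-1}=mm^T+n_1n_1^T+n_2n_2^T .
\end{gather*}
Here the dot and cross products are complex bilinear. Since $\omega$ is parallel, $\nabla[n]=i\beta\otimes[n]$ for an invariant real form $\beta$, and $d\beta$ is the Ricci form up to sign. After multiplying $n$ by a phase we have $\beta=u\cdot\sigma$.

Let a dot denote $d/d\tau=V\,d/dt$. The equations $d[m]=0$ and $d[n]=i\beta\wedge[n]$, and the anti-self-duality of $d\beta$, are
\[
\dot m=Gm,\qquad u\cdot n=0,\qquad\dot n=Gn-i\,u\times Gn,\qquad\dot u=-Gu .
\]
So $\kappa=-u\cdot m$ is constant, $u=-\kappa V^{-2}Gm$, and
\begin{equation}\label{EqnODE}
\dot m=n_1\times n_2,\qquad\dot n=i\,m\times n+\kappa n .
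\end{equation}
In particular $d|m|^2/dt=2V$, so $m$ stays bounded as $t\searrow t_0$. We claim that after a constant rotation $B=\mathrm{diag}(r^2,p,p)$, where $r^2-|m|^2$ is constant and $p$ is a monic quadratic in $r$.

\underline{\it The case $\kappa=0$}. This is the case of \cite{BGPP}. Equation (\ref{EqnODE}) gives $\dot B=2V^2I$, so $B=B_0+|m|^2I$ with $B_0$ constant. As a function of $|m|^2$, $V=(\det B)^{1/4}$ vanishes to order at most $3/4$. Hence $t_0$ is finite, and $\det B\to0$ there. For $G=(\det B)^{1/2}B^{-1}$ to stay bounded, at least two eigenvalues of $B$ must vanish at $t_0$. This proves the claim, with $p=r^2-r_0^2$.

\underline{\it The case $\kappa\ne0$}. Put $m_0=|\kappa|/|u|=V^2/|n_1\times n_2|$, so that $0<m_0\le|m|$. Define $\ell$ by $d\ell=m_0\,d\tau=m_0\,dt/V$. We show that $\ell\to-\infty$ as $t\searrow t_0$.

Suppose $t_0$ is finite. The components of $u$ are values of the Ricci form on pairs of Killing fields, so $u$ is bounded. Then $m_0$ has a positive lower bound, and $V\le C(t-t_0)$ gives $\ell\to-\infty$. Suppose instead $t_0=-\infty$. By Cauchy--Schwarz,
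\[
\frac{dm_0}{d\ell}=\frac{u\cdot Gu}{|u|^2}\ge\frac{|u|^2}{u\cdot G^{-1}u}=\frac{|n_1\times n_2|^2}{V^2}=\left(\frac{dt}{d\ell}\right)^2 .
\]
So $\int(dt/d\ell)^2d\ell$ converges at the lower end. As $t$ is unbounded below, so is $\ell$.

Now put $\tilde n=e^{-\kappa\tau}n$. By (\ref{EqnODE}), $\tilde n\cdot\tilde n$ and $m\cdot\tilde n$ are constant. With $N=|\tilde n|^2$ and $\nu=|\tilde n\cdot\tilde n|$, we have
\[
\frac{dN}{d\ell}=4|\tilde n_1\times\tilde n_2|=2\sqrt{N^2-\nu^2}>0 .
\]
Thus $N+\sqrt{N^2-\nu^2}=Ce^{2\ell}$, and $\tilde n\to0$ as $t\searrow t_0$. Both constants must then vanish. So $m,n_1,n_2$ are orthogonal, $|n_1|=|n_2|$, and $m$ has constant direction. For $r=|m|$ and $p=|n_1|^2$, equation (\ref{EqnODE}) gives $\dot r=p$ and $dp/dr=2(r+\kappa)$. This proves the claim.

\underline{\it The endpoint}. By the claim, $g$ has the form (\ref{EqnU2}) for some monic quadratic $p$. Let $r\searrow r_0$ as $t\searrow t_0$. If $r_0=0$ then $t_0$ is finite, and boundedness of $G$ gives $p(0)=0$. Since $SU(2)$ has no 1-dimensional orbit, also $p'(0)=0$. Then $p=r^2$ and $g$ is flat.

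If $r_0>0$, rescale so that $r_0=1$. By maximality of the interval $p(1)=0$, so $p=(r-1)(r+k-1)$ with $k\ge0$. If $k>0$, then $t_0$ is finite and the orbit there has dimension $2$. The Killing field dual to $\sigma^1$ rotates its normal plane with angular speed $k/2$, and its flow is the identity at time $4\pi$. So $k$ is an integer. Thus $M^4$ is locally, and hence globally, isometric to one of the manifolds (iii). \qed

\subsection{Proofs of the classification theorems}

{\it Proof of Theorem \ref{ThmMain}}. Every Lie algebra of dimension at least $2$, other than $\mathfrak{su}(2)$, has a 2-dimensional subalgebra. Indeed, if it is not semisimple it has a non-zero abelian ideal, which either contains such a subalgebra or spans one with any further element. If it is semisimple, it has rank at least $2$ or is $\mathfrak{sl}(2,\R)$.

If $\kk$ has a 2-dimensional subalgebra, choose $J'$ by Lemma \ref{LemHol}. By Theorems \ref{ThmSymp} and \ref{ThmAff}, either the subalgebra is spanned by a toric pair, or $M^4$ is $\C^2$ or $\SH$. In the latter cases the rotations of the factors form a toric pair. If $\kk=\mathfrak{su}(2)$, apply Proposition \ref{PropSU2}. Apart from the Atiyah--Hitchin manifold, every space that occurs there has $\dim\kk\ge4$. \qed

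\medskip\noindent
{\it Proof of Theorem \ref{ThmThree}}. The spaces (i)--(iii) have $SU(2)$ symmetry, and (iv) has Heisenberg symmetry. Conversely, let $\dim\kk\ge3$. If $\kk$ is not solvable, it contains $\mathfrak{su}(2)$ or $\mathfrak{sl}(2,\R)$, and Proposition \ref{PropSU2} or Theorem \ref{ThmAff} applies.

Otherwise $\kk$ has a 3-dimensional solvable subalgebra $\hh$, which we may assume is holomorphic. Suppose we are not in case (i). By Theorems \ref{ThmSymp} and \ref{ThmAff}, every 2-dimensional subalgebra of $\hh$ is spanned by a toric pair. So $\hh=\mathfrak g\rtimes_\Lambda\R$, where $\mathfrak g\cong\R^2$ and the endomorphism $\Lambda$ has no non-zero real eigenvalue. There are three possibilities.

\underline{\it $\Lambda=0$}. The values of $\hh$ span isotropic subspaces. Near a point of maximal rank, every field of $\hh$ is a real combination of at most two of them, and these are complex linearly independent. The coefficients are real and holomorphic, hence constant. This contradicts $\dim\hh=3$.

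\underline{\it $\Lambda$ is invertible}. Lemma \ref{LemProper}(ii) applies to $\mathfrak g$, and $\alpha\equiv\pi/2$. For a toric pair on a scalar-flat manifold, $|\X_1\wedge\X_2|$ is harmonic on $\Sigma$ (see \cite{Do} or \cite[\S2.2]{W1}). It is positive, so it is constant by Proposition \ref{PropEnergy}. Then $H=0$ by (\ref{EqnLogs}), and $M^4$ is flat by Lemma \ref{LemConst}. This was excluded.

\underline{\it $\Lambda$ is nilpotent and non-zero}. Then $[\X_1,\X_2]=\X_0$ with $\X_0$ central. By (\ref{EqnDz}), $z=\omega(\X_1,\X_2)$ is a potential for $\X_0$. It is $\hh$-invariant because $\omega(\X_0,\X_i)=0$. We may assume there is a point where $z>0$ and $\X_0\neq0$. Near that point, LeBrun's description \cite{L2} of scalar-flat K\"ahler metrics with a holomorphic Killing field reads
\begin{gather*}
g=We^u(dx^2+dy^2)+Wdz^2+W^{-1}\theta^2,\qquad\omega=dz\wedge\theta+We^udx\wedge dy,\\
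u_{xx}+u_{yy}+(e^u)_{zz}=0,\\
d\theta=W_x\,dy\wedge dz+W_y\,dz\wedge dx+(We^u)_z\,dx\wedge dy .
\end{gather*}
Here $W=|\X_0|^{-2}$, and $x+iy$ is a holomorphic coordinate on the local quotient by $\X_0$ and $J\X_0$. The fields $\X_1,\X_2$ descend to commuting holomorphic fields on this curve, and they are pointwise independent because $z\ne0$. Choose the coordinate so that they are translations with $dx\wedge dy(\X_1,\X_2)=1$. Then $We^u=z$ and $W=W(z)$. So $e^u=p(z)$ is affine, and $g$ has the form (\ref{EqnHeis}).

By analyticity the identities $z|dz|^2=p(z)$ and $|\X_1\wedge\X_0|^2=Cz|\X_0|^2$, with $C>0$, hold on all of $M^4$. The second shows that $z_0=\inf z\ge0$. By completeness there is a sequence of points along which $z\to z_0$ and $|dz|\to0$. We may take them in the dense set $\{z>0\}$, and then $p(z)/z\to0$. Since $p$ is affine and not zero, this forces $z_0>0$ and $p=C'(z-z_0)$ with $C'>0$. After rescaling the metric and the coordinates we have $p=z-1$, which is case (iv). \qed

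\medskip\noindent
{\it Proof of Corollary \ref{CorClass}}. Theorem \ref{ThmThree} gives $\dim\kk=2$. By Lemma \ref{LemHol} and Theorems \ref{ThmSymp} and \ref{ThmAff}, any basis is a toric pair for some $J'$, and indeed for each $J'$ that $\kk$ preserves. As $M^4$ is not a product, all its parallel 2-forms are self-dual. If $\kk$ preserved two independent ones, it would preserve three. Its orbits would then be isotropic for all self-dual forms. This is impossible, because a toric pair has generic orbits of dimension $2$. So $J'$ is unique up to sign. An isometry therefore preserves $\kk$ and $\pm J'$, and so relates the moment maps by an affine map. \qed

\subsection{Examples}\label{SubSecExamples}

\noindent{\bf Example 1}. {\it One symmetry is not enough}.

Take a Gibbons--Hawking metric with three non-collinear centers. It is complete and hyperk\"ahler, and it has a triholomorphic circle action. It has $b_2=2$, so it is not listed in Theorem \ref{ThmThree}. By Corollary \ref{CorClass}, a second Killing field would commute with the circle. It would then induce a non-trivial one-parameter group of motions of $\R^3$ fixing the three centers. There is no such group, so $\dim\kk=1$.

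\medskip
\noindent{\bf Example 2}. {\it Completeness is needed}.

Take a Gibbons--Hawking metric whose potential is a positive harmonic function of $(x_2,x_3)$ on a disk. The fiber field commutes with a lift of $\partial/\partial x_1$, and both are triholomorphic. Their orbits are symplectic for the K\"ahler form whose moment map is $x_1$. For a generic potential the metric is not flat, so Theorem \ref{ThmSymp} has no local version.

\medskip
\noindent{\bf Example 3}. {\it The condition $s\ge0$ is not enough}.

Let $N$ be a positively curved 2-sphere with no Killing field. Then $\C\times N$ is complete and K\"ahler, with $s>0$ and $\dim\kk=3$. Its only commuting independent pairs are translations of $\C$, so it has no toric pair.

\begin{thebibliography}{99}
\bibitem{AS} M. Abreu and R. Sena-Dias, Scalar-flat K\"ahler metrics on non-compact symplectic toric 4-manifolds, Ann. Global Anal. Geom. 41 (2012), 209--239.
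\bibitem{AH} M. Atiyah and N. Hitchin, {\it The Geometry and Dynamics of Magnetic Monopoles}, Princeton University Press, 1988.
\bibitem{BGPP} V. Belinskii, G. Gibbons, D. Page and C. Pope, Asymptotically Euclidean Bianchi IX metrics in quantum gravity, Phys. Lett. B 76 (1978), 433--435.
\bibitem{BC} P. B\'erard and P. Castillon, Inverse spectral positivity for surfaces, Rev. Mat. Iberoam. 30 (2014), 1237--1264.
\bibitem{BE} J.-P. Bourguignon and J.-P. Ezin, Scalar curvature functions in a conformal class of metrics and conformal transformations, Trans. Amer. Math. Soc. 301 (1987), 723--736.
\bibitem{Ca} D. Calderbank, Integrable background geometries, SIGMA 10 (2014), 034.
\bibitem{CY} S.-Y. Cheng and S.-T. Yau, Differential equations on Riemannian manifolds and their geometric applications, Comm. Pure Appl. Math. 28 (1975), 333--354.
\bibitem{Da} A. Dancer, Scalar-flat K\"ahler metrics with $SU(2)$ symmetry, J. Reine Angew. Math. 479 (1996), 99--120.
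\bibitem{Do} S. Donaldson, A generalised Joyce construction for a family of nonlinear partial differential equations, J. G\"okova Geom. Topol. 3 (2009), 1--8.
\bibitem{Fe} Y. Feng, Examples of toric scalar-flat K\"ahler surfaces with mixed-type ends, arXiv:2411.01459.
\bibitem{FS} D. Fischer-Colbrie and R. Schoen, The structure of complete stable minimal surfaces in 3-manifolds of non-negative scalar curvature, Comm. Pure Appl. Math. 33 (1980), 199--211.
\bibitem{FYZ} J. Fu, S.-T. Yau and W. Zhou, On complete constant scalar curvature K\"ahler metrics with Poincar\'e--Mok--Yau asymptotic property, Comm. Anal. Geom. 24 (2016), 521--557.
\bibitem{Ga} P. Gauduchon, Le th\'eor\`eme de l'excentricit\'e nulle, C. R. Acad. Sci. Paris 285 (1977), 387--390.
\bibitem{HS} A. Hwang and M. Singer, A momentum construction for circle-invariant K\"ahler metrics, Trans. Amer. Math. Soc. 354 (2002), 2285--2325; arXiv:math/9811024.
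\bibitem{L1} C. LeBrun, Counter-examples to the generalized positive action conjecture, Comm. Math. Phys. 118 (1988), 591--596.
\bibitem{L2} C. LeBrun, Explicit self-dual metrics on $\mathbb{CP}_2\#\cdots\#\mathbb{CP}_2$, J. Differential Geom. 34 (1991), 223--253.
\bibitem{No} K. Nomizu, On local and global existence of Killing vector fields, Ann. of Math. 72 (1960), 105--120.
\bibitem{Ok} S. Okumura, Anti-self-dual Hermitian metrics and Painlev\'e III, Osaka J. Math. 41 (2004), 545--561.
\bibitem{PP} H. Pedersen and Y. S. Poon, K\"ahler surfaces with zero scalar curvature, Classical Quantum Gravity 7 (1990), 1707--1719.
\bibitem{SD} R. Sena-Dias, Uniqueness among scalar-flat K\"ahler metrics on non-compact toric 4-manifolds, arXiv:1908.09789.
\bibitem{W1} B. Weber, Classification of polytope metrics and complete scalar-flat K\"ahler 4-manifolds with two symmetries, arXiv:1509.04585.
\bibitem{W2} B. Weber, A classification of scalar-flat toric K\"ahler instantons in dimension 4, arXiv:2104.00892.
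\bibitem{W3} B. Weber, Generalized K\"ahler Taub-NUT metrics and two exceptional instantons, arXiv:1602.06178.
\end{thebibliography}

\end{document}
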